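\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable Birational Types of K-Stable Fano Varieties]{Stable Birational Types of\\ K-Stable Fano Varieties}
\author{Claude}
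\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complex projective variety of Fano type. We prove that $V$ is stably birational to a K-stable Fano variety of Picard number one, and also to a K\"ahler--Einstein Fano variety of Picard number one with Gorenstein canonical singularities.
\end{abstract}
\maketitle

\section{Introduction}

A Fano variety carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{Ber16,LXZ}, and many Fano varieties are not. There has been a good deal of work relating this condition to birational geometry. Odaka and Okada \cite{OO} conjectured that Fano manifolds of Picard number one are K-semistable, and that the birationally rigid ones are K-stable. Stibitz and Zhuang \cite{SZ} proved a form of the second statement, while Fujita \cite{Fuj} found counterexamples to the first. This leaves the question of whether instability can be removed by changing the model: does every birational class, or every stable birational class, which contains a Fano variety also contain a K-stable one? In this paper we answer the stable birational question.

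We work over $\C$. A Fano variety is a projective klt variety $X$ with $-K_X$ ample. A projective variety $V$ is of Fano type if there is a klt pair $(V,\Delta)$ with $-(K_V+\Delta)$ ample.

\begin{definition}\label{alphadef}
The $\alpha$-invariant of a Fano variety $X$ is the largest number $\alpha(X)$ such that $(X,\alpha(X)B)$ is lc for every effective $\Q$-divisor $B\sim_\Q -K_X$. Equivalently, it is the largest number with
\[
\alpha(X)\cdot\ord_E(B)\leq A_X(E)
\]
for all such $B$ and all prime divisors $E$ over $X$. Here $A_X(E)$ is the log discrepancy.
\end{definition}

The number $\alpha(X)$ is always positive \cite{BJ}. Tian's criterion says that a Fano variety of dimension $n$ with $\alpha(X)>n/(n+1)$ is K-stable \cite{OS}, in fact uniformly so \cite{BJ}, and has a K\"ahler--Einstein metric \cite{BBEGZ,LTW}. Our main theorem shows that $\alpha$ is unbounded on each stable birational class of Fano varieties.

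\begin{theorem}\label{main}
Let $V$ be a projective variety of Fano type.
\begin{enumerate}
\item There is a constant $c>0$ such that, for every sufficiently large $k$, the variety $V\times\PP^k$ is birational to a $\Q$-factorial Fano variety $X$ of Picard number one with $\alpha(X)\geq ck$. In particular $X$ is K-stable for large $k$.
\item For infinitely many $k$, the variety $V\times \PP^k$ is birational to a $\Q$-factorial Fano variety of Picard number one which has Gorenstein canonical singularities, is K-polystable, and carries a K\"ahler--Einstein metric.
\end{enumerate}
\end{theorem}

Thus no stable birational invariant of a Fano variety can obstruct K-stability, and K-stability places no restriction on such invariants. The theorem says nothing about the case $k=0$, and we do not obtain smooth or terminal models.

Changing the model is essential, since by Zhuang's product theorem \cite{Zhu} the product of a Fano variety $V$ with $\PP^k$ is K-semistable only if $V$ is. The closest earlier results enlarge the class of metrics instead. A Fano manifold becomes K\"ahler--Einstein once a suitable boundary divisor is allowed, by work of Berman \cite{Ber13} and of Li and Sun \cite{LS}. Apostolov, Lahdili, and Legendre \cite{ALL} showed that if a Fano manifold $V$ has a K\"ahler--Ricci soliton, then the canonical cone over $V\times\PP^k$ has a Calabi--Yau cone metric for large $k$. Theorem \ref{main} needs no boundary, and makes no assumption of smoothness or stability on $V$.

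The construction combines several known ideas. Brown \cite{Bro} proved that the Cox ring of a variety of Fano type is klt, by lowering the Picard number with compactified $\Gm$ bundles. We use his theorem and this reduction; the theorem was also proved in \cite{GOST,KO}. The principle that a Fano variety close to a klt Calabi--Yau pair has large $\alpha$-invariant underlies the examples of Boyer, Galicki, and Koll\'ar \cite{BGK}. Hypersurfaces defined by cyclic polynomials $\sum x_i^{a_i}x_{i+1}$ were used by Koll\'ar \cite{Kol08} to produce rational varieties of Picard number one, and related hypersurfaces give the extreme Calabi--Yau and Fano varieties of \cite{ETW,Tot}.

In section \ref{rho1} we reduce to the case where $V$ is Fano of Picard number one. In section \ref{cones} we put a klt Calabi--Yau boundary on a projective cone $P$ over $V$, and bound the singularities of divisors on $P$. In section \ref{model} we use a cyclic polynomial to exchange the components of this boundary for new divisors with very small coefficients. The result is a Fano variety $X$ birational to $P$, whose $\alpha$-invariant is estimated in section \ref{alpha}. Section \ref{joins} constructs the Gorenstein model and finishes the proof.

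\section{Reduction to $\rho=1$}\label{rho1}

We will often use the following description of the singularities of cones \cite[Lemma 3.1]{Kol13}. Let $L$ be an ample line bundle on a normal projective variety $V$, and let $B$ be an effective $\Q$-divisor with $-(K_V+B)\sim_\Q tL$. The affine cone over $(V,B)$ with respect to $L$ is klt if and only if $(V,B)$ is klt and $t>0$. It is lc if and only if $(V,B)$ is lc and $t\geq 0$.

\begin{lemma}\label{graded}
Let $R=\bigoplus_{e\geq 0}R_e$ be a finitely generated normal domain of dimension at least $2$ with $R_0=\C$, and let $Y=\Spec R$. Assume that $Y$ is klt, that $\Cl(Y)$ is finite, and that $\Gm$ acts freely outside a closed subset of $Y$ of codimension at least $2$. Then $W=\Proj R$ is a $\Q$-factorial Fano variety, and $\Cl(W)$ is finitely generated of rank one.
\end{lemma}

\begin{proof}
After removing subsets of codimension at least $2$ from both varieties, $Y$ is a $\Gm$ bundle over $W$. Hence $\Cl(Y)$ is the quotient of $\Cl(W)$ by a cyclic subgroup, and $\Cl(W)$ is finitely generated of rank at most one. Since $W$ has an ample Cartier divisor, the rank is one and $W$ is $\Q$-factorial.

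Choose $\ell$ so that $\bigoplus R_{e\ell}$ is generated by $R_\ell$. Then $Y/\mu_\ell$ is the cone over $W$ with respect to an ample line bundle. The map $Y\to Y/\mu_\ell$ is \'etale in codimension one, so this cone is klt \cite[Prop 5.20]{KM}. Therefore $W$ is klt and $-K_W$ is ample.
\end{proof}

Suppose that $V$ is $\Q$-factorial and of Fano type. Its class group is finitely generated. Let $D_1,\ldots,D_r$ be Weil divisors giving a basis of $\Cl(V)$ modulo torsion.

\begin{theorem}[{\cite[Cor 1.3.2]{BCHM}, \cite[Thm 1.2]{Bro}}]\label{cox}
The Cox ring
\[
R=\bigoplus_{b\in\Z^r}H^0(V,\OO_V(b_1D_1+\cdots+b_rD_r))
\]
is finitely generated, and $\Spec R$ is normal and klt.
\end{theorem}

The next statement is essentially contained in \cite[\S 4]{Bro}. We deduce it from Theorem \ref{cox}.

\begin{proposition}\label{rankone}
Let $V$ be a variety of Fano type of positive dimension, and let $r$ be the rank of $\Cl(V)$. Then $V\times\PP^{r-1}$ is birational to a $\Q$-factorial Fano variety of Picard number one.
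\end{proposition}

\begin{proof}
A small $\Q$-factorialization of $V$ exists by \cite{BCHM} and is again of Fano type, so we may assume that $V$ is $\Q$-factorial. Let $R$ be as in Theorem \ref{cox}, and let $Y=\Spec R$. The $D_i$ define a principal bundle $U$ for $T=\Gm^r$ over the smooth locus of $V$, and $H^0(U,\OO_U)=R$. Some integral combination of the $D_i$ is ample, so $U$ is quasi-affine. Thus $U$ is an open subset of the normal affine variety $Y$ with the same regular functions, and its complement has codimension at least $2$. In particular $\Cl(Y)=\Cl(V)/\langle D_1,\ldots,D_r\rangle$ is finite.

The degree with respect to an ample divisor is a linear form on $\Z^r$ which is positive on every nonzero effective class. Rescale it to be integral and primitive. It then gives a nonnegative grading of $R$ with $R_0=\C$, and a subgroup $\Gm\subset T$ which acts freely on $U$. By Lemma \ref{graded}, $\Proj R$ is a $\Q$-factorial Fano variety of Picard number one. It is birational to $U/\Gm$, which is a $\Gm^{r-1}$ bundle over the smooth locus of $V$.
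\end{proof}

\section{Cones}\label{cones}

In sections \ref{cones}, \ref{model}, and \ref{alpha} we fix a $\Q$-factorial Fano variety $V$ of Picard number one and dimension $n\geq 1$, and we set
\[
a=\min\{\alpha(V),1\}.
\]
We also fix an integer $m\geq 2$ such that $L=-mK_V$ is Cartier and the ring $R=\bigoplus_{e\geq0} H^0(V,eL)$ is generated in degree one, and an integer $N\geq\max\{m,3\}$. The cone $Y=\Spec R$ is klt.

For a nonzero element $f\in R_1$ and variables $y_i$ of degree one, let
\[
R'=R[y_1,\ldots,y_N]/(f+y_1+\cdots+y_N),\qquad P=\Proj R'.
\]
Let $H$ be the hyperplane class of $P$, and let $H_i$ be the prime divisor $y_i=0$. Any one of the variables can be eliminated, so for each $j$ we have $R'=R[y_i: i\neq j]$. Hence $\Spec R'\cong Y\times\A^{N-1}$. Away from its vertex this is a $\Gm$ bundle over $P$, so $P$ is klt.

The variety $P$ is the projective cone over $V$ with vertex $\PP^{N-2}$. The vertex has codimension $n+1$, and its complement is the total space of $L^{\oplus(N-1)}$. It follows that $P$ is birational to $V\times\PP^{N-1}$, that $\Cl(P)\cong\Cl(V)$, and that
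\begin{equation}\label{KP}
-K_P\sim_\Q\Bigl(N-1+\frac1m\Bigr)H.
\end{equation}

\begin{lemma}\label{lc}
We may choose $f$ so that $(P,H_1+\cdots+H_N)$ is lc.
\end{lemma}

\begin{proof}
Write $P=\Proj R[y_1,\ldots,y_{N-1}]$. The pair $(P,\sum_{i<N}H_i)$ is lc, because its cone is the product of $Y$ with a simple normal crossing pair. It remains lc after adding a general member $f+\sum_{i<N} c_iy_i=0$ of the base point free system $|H|$, by \cite[Lemma 5.17]{KM}. For a general member $f$ and all the $c_i$ are nonzero, and rescaling the $y_i$ makes each $c_i$ equal to $1$.
\end{proof}

Fix such an $f$, and define
\[
\delta=\frac{m-1}{mN},\qquad \Theta=(1-\delta)(H_1+\cdots+H_N).
\]
By \eqref{KP} we have $K_P+\Theta\sim_\Q0$. Since $P$ is klt and $\delta>0$, Lemma \ref{lc} shows that $(P,\Theta)$ is klt. We need a quantitative form of this. What matters is that the constant below grows only linearly in $N$.

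\begin{proposition}\label{estimate}
Let $D$ be the divisor on $P$ defined by a nonzero element of $R'_e$, where $e>0$. For every prime divisor $E$ over $P$,
\[
\ord_E(D)\leq\frac{4Ne}{a}\,A_{P,\Theta}(E).
\]
\end{proposition}

\begin{proof}
Set $\gamma=a/(Ne)$, and for each $j$ set $\Gamma_j=(1-\frac1N)\sum_{i\neq j}H_i$. We first show that $(P,\Gamma_j+\gamma D)$ is lc. We use the presentation $R'=R[y_i:i\neq j]$.

Suppose that $D$ is defined by $g\prod_{i\neq j}y_i^{b_i}$, with $g\in R$ homogeneous. On $V$ we have $\gamma\dv(g)\sim_\Q-tK_V$, where
\[
t=\gamma m\deg g\leq \frac{am}{N}\leq a.
\]
Since $t\leq\alpha(V)$ the pair $(V,\gamma\dv(g))$ is lc, and since $t\leq 1$ so is its cone $(Y,\gamma\dv(g))$. The coefficient of $H_i$ in $\Gamma_j+\gamma D$ is $1-\frac1N+\gamma b_i\leq 1$ for $i\neq j$. So the cone over $(P,\Gamma_j+\gamma D)$ is the product of an lc pair with a simple normal crossing pair whose coefficients are at most one. It is therefore lc.

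Now let $D$ be arbitrary. The torus which rescales the $y_i$ for $i\neq j$ preserves $\Gamma_j$. Moving $D$ by a general one parameter subgroup gives a family of divisors $\mathcal D\subset P\times\A^1$ which is trivial over $\A^1\setminus\{0\}$, and whose fiber over $0$ has the form just treated. By inversion of adjunction \cite{Kaw}, the pair $(P\times\A^1,\Gamma_j\times\A^1+\gamma\mathcal D)$ is lc near $P\times\{0\}$. As $P$ is proper, it is lc over a neighborhood of $0$. Hence $(P,\Gamma_j+\gamma D)$ is lc.

It remains to average over $j$. The coefficient of each $H_i$ in
\[
\frac34\sum_i H_i+\frac1{4N}\sum_j\Gamma_j
\]
is $\frac34+\frac14(1-\frac1N)^2\geq 1-\frac1{2N}\geq1-\delta$, so this divisor is at least $\Theta$. Using Lemma \ref{lc} we obtain
\[
A_{P,\Theta}(E)\geq\frac34A_{P,\sum H_i}(E)+\frac1{4N}\sum_jA_{P,\Gamma_j}(E)\geq\frac{\gamma}{4}\ord_E(D).\qedhere
\]
\end{proof}

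\section{Cyclic Polynomials}\label{model}

From now on the indices of the $y_i$ are taken modulo $N$. Introduce variables $x_i$ and put
\[
y_i=x_i^Nx_{i+1},\qquad\text{so that}\qquad y^b=\prod_ix_i^{Nb_i+b_{i-1}}\quad\text{for } b\in\Z^N.
\]
The matrix of exponents is strictly diagonally dominant, hence invertible over $\Q$. Thus $x\mapsto y$ is an isogeny of tori. Let $G$ be its kernel, and let
\[
Q=\C[x_1,\ldots,x_N]^G=\bigoplus_{Nb_i+b_{i-1}\geq0\text{ for all }i}\C\, y^b.
\]
We give $y^b$ the degree $\sum b_i$. This is its degree in the $x_i$ divided by $N+1$, so $Q$ is nonnegatively graded and $Q_0=\C$. The variety we will study is
\[
X=\Proj S,\qquad\text{where}\qquad S=(R\otimes_\C Q)/(f+y_1+\cdots+y_N).
\]
Set $\pi=y_1\cdots y_N=(x_1\cdots x_N)^{N+1}$. Then $S[\pi^{-1}]=R'[\pi^{-1}]$, so $X$ and $P$ have in common the open set $U=P\setminus\bigcup H_i$.

\begin{example}
Let $V=\PP^n$, with homogeneous coordinates $v_0,\ldots,v_n$. Then $f$ is a form of degree $m(n+1)$, and $X$ is a quotient by a finite abelian group of the weighted hypersurface
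\[
f(v_0,\ldots,v_n)+x_1^Nx_2+x_2^Nx_3+\cdots+x_N^Nx_1=0.
\]
If we had put $y_i=x_i^{N+1}$ instead, the quotient would be $P$ itself, and the quotient map would be branched along the $H_i$. The cyclic polynomial is what allows us to dispense with a boundary.
\end{example}

\begin{proposition}\label{divisors}
The ring $S$ is a normal domain, so $X$ is a normal projective variety birational to $P$. There are exactly $N$ prime divisors $E_1,\ldots,E_N$ in $X\setminus U$. As divisors over $P$ they satisfy
\[
A_P(E_i)=N+1,\qquad\ord_{E_i}(H_i)=N,\qquad\ord_{E_i}(H_{i-1})=1,
\]
and $\ord_{E_i}(H_k)=0$ for all other $k$.
\end{proposition}

\begin{proof}
The ring $R$ is Cohen--Macaulay because $Y$ is klt, and $Q$ is Cohen--Macaulay because it is the ring of invariants of a finite group acting linearly. Hence $\Spec S$ is Cohen--Macaulay of pure dimension $n+N$. Since $f\neq0$, the equation $f+\sum y_i$ remains nonzero when any set of the $x_i$ is put equal to zero. So the locus in $\Spec S$ where one given $x_i$ vanishes has codimension $1$, and the locus where two of them vanish has codimension $2$. In particular the irreducible open set $\pi\neq0$ is dense.

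Let $\Spec S_i\subset\Spec S$ be the open set where $x_k\neq0$ for all $k\neq i$. These open sets cover $\Spec S$ outside codimension $2$. The corresponding localization of $Q$ is spanned by the $y^b$ satisfying the single inequality $Nb_i+b_{i-1}\geq0$. With $u=y_i/y_{i-1}^N$, it is the ring
\[
\C[\,y_{i-1},\ u^{\pm1},\ y_k^{\pm1}: k\neq i-1,i\,].
\]
As $N\geq3$, we may choose $j\neq i-1,i$ and use the equation to eliminate $y_j$. This identifies $\Spec S_i$ with the open subset $u\prod_{k\neq i-1,i}y_k\neq0$ of
\[
\Spec R[\,u,\ y_k:k\neq i,j\,]\cong Y\times\A^{N-1}.
\]
Thus $S_i$ is normal, and $S$ is a normal domain by Serre's criterion.

In this chart the locus $\pi=0$ is the prime divisor $y_{i-1}=0$. It is nonempty, since $y_j=-f-\sum_{k\neq j}y_k$ does not vanish identically along it. The map to $\Spec R'=\Spec R[y_k:k\neq j]$ is given by $y_i=uy_{i-1}^N$, and is the identity on $Y$ and on the other coordinates. Its Jacobian is $y_{i-1}^N$. So the divisor $y_{i-1}=0$ has log discrepancy $N+1$ over $\Spec R'$, the functions $y_i$ and $y_{i-1}$ vanish along it to orders $N$ and $1$, and the other $y_k$ are units.

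Finally $y_j$ is a unit of degree one in $S_i$. Hence this map is the product of $\Gm$ with the map from the corresponding open subset of $X$ to $P\setminus H_j$, and the same numbers hold for the divisor $E_i\subset X$ over $P$.
\end{proof}

\begin{proposition}\label{picard}
The variety $X$ is $\Q$-factorial of Picard number one.
\end{proposition}

\begin{proof}
The group $\Cl(U)=\Cl(P)/\Z H$ is finite, so the $E_i$ generate a subgroup of finite index in $\Cl(X)$. By Proposition \ref{divisors},
\[
\dv_X(y_i/y_j)=(NE_i+E_{i+1})-(NE_j+E_{j+1}).
\]
The divisors $NE_i+E_{i+1}$ form a basis of $\bigoplus\Q E_i$, and we have just seen that they are all linearly equivalent. So $\Cl(X)$ has rank at most one. Since $X$ has an ample Cartier divisor, the claim follows.
\end{proof}

Now set
\[
\beta=1-(N+1)\delta=\frac{N+1-m}{mN},\qquad\Theta_X=\beta(E_1+\cdots+E_N).
\]
The number $\beta$ is positive because $N\geq m$. When $m$ is close to $N$, it has order $1/N^2$.

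\begin{proposition}\label{crepant}
We have $K_X+\Theta_X\sim_\Q0$, and $A_{X,\Theta_X}(E)=A_{P,\Theta}(E)$ for every prime divisor $E$ over $X$. In particular $X$ is a Fano variety.
\end{proposition}

\begin{proof}
Choose $\ell>0$ and a rational $\ell$-canonical form $\omega$ whose divisor on $P$ is $-\ell\Theta$. The order of $\omega$ along any prime divisor $E$ over $P$ is $\ell(A_{P,\Theta}(E)-1)$. It has no zeros or poles in $U$, and Proposition \ref{divisors} gives
\[
A_{P,\Theta}(E_i)=(N+1)-(1-\delta)(N+1)=1-\beta.
\]
So the divisor of $\omega$ on $X$ is $-\ell\Theta_X$. This proves the first two statements. Since $(P,\Theta)$ is klt and $\Theta_X$ is effective and $\Q$-Cartier, $X$ is klt. Since $\Theta_X\neq 0$ and $X$ has Picard number one, $-K_X$ is ample.
\end{proof}

\section{The $\alpha$-Invariant}\label{alpha}

We regard $S$ and $R'$ as subrings of $R'[\pi^{-1}]$. An element of $S$ may have poles along the $H_i$, and the next lemma shows that these poles are small.

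\begin{lemma}\label{poles}
If $e=(N-1)s$ for a positive integer $s$, then $\pi^sS_e\subset R'_{e+Ns}$. Moreover $e+Ns\leq3e$.
\end{lemma}

\begin{proof}
The space $S_e$ is spanned by products of homogeneous elements of $R$ with monomials $y^b\in Q$ of degree at most $e$. It suffices to show that the smallest entry $b_i$ of such a vector $b$ is at least $-s$. We have $b_{i-1}\geq-Nb_i$ and $b_{i-2}\geq b_i$, so the exponent of $x_{i-1}$ in $y^b$ satisfies
\[
Nb_{i-1}+b_{i-2}\geq-(N^2-1)b_i.
\]
This exponent is at most the total degree of $y^b$ in the variables $x$, which is at most $(N+1)e=(N^2-1)s$. Hence $b_i\geq-s$. The last inequality holds because $N\leq 2(N-1)$.
\end{proof}

\begin{theorem}\label{bound}
The Fano variety $X$ satisfies
\[
\alpha(X)\geq\frac{am}{12(N+1-m)}.
\]
\end{theorem}

\begin{proof}
The element $\pi\in S_N$ has divisor $(N+1)\sum E_i$ on $X$, as one sees in the charts of Proposition \ref{divisors}. By Proposition \ref{crepant} we therefore have
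\[
-K_X\sim_\Q\varepsilon\,\OO_X(1),\qquad\text{where}\qquad\varepsilon=\frac{N\beta}{N+1}<\beta.
\]

Let $B\sim_\Q-K_X$ be an effective $\Q$-divisor, and let $E$ be a prime divisor over $X$. Choose $e=(N-1)s$ so divisible that $\OO_X(e)$ is a very ample line bundle with $H^0(X,\OO_X(e))=S_e$, and that $(e/\varepsilon)B$ is the divisor of some $h\in S_e$. Choose $h_0\in S_e$ which does not vanish at the generic point of the center of $E$ on $X$. Then
\[
\ord_E(B)=\frac\varepsilon e\ord_E(h/h_0).
\]

We compute the right side on $P$. By Lemma \ref{poles}, the elements $\pi^sh$ and $\pi^sh_0$ lie in $R'$ and have the same degree, which is at most $3e$. They define effective Cartier divisors $D$ and $D_0$ on $P$ with $\dv_P(h/h_0)=D-D_0$. Propositions \ref{estimate} and \ref{crepant} give
\[
\ord_E(h/h_0)\leq\ord_E(D)\leq\frac{12Ne}{a}A_{P,\Theta}(E)
=\frac{12Ne}{a}A_{X,\Theta_X}(E)\leq\frac{12Ne}{a}A_X(E).
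\]
Combining the two displays,
\[
\ord_E(B)\leq\frac{12N\beta}{a}A_X(E)=\frac{12(N+1-m)}{am}A_X(E).\qedhere
\]
\end{proof}

\begin{example}
Take $V=\PP^1$, so that $a=\frac12$, and take $m=N$. Then $X$ is a rational Fano variety of dimension $N$ and Picard number one, with $\alpha(X)\geq N/24$. For comparison, $\alpha(\PP^N)=1/(N+1)$.
\end{example}

\section{Joins}\label{joins}

To reach a Gorenstein model we join $X$ with a projective space. The metric comes from two standard constructions, the Calabi ansatz and the product of Ricci-flat cones; see \cite{BG}.

We recall the definition from \cite{BBEGZ}. A Hermitian metric on $-K_X$ is given in local coordinates $u=(u_1,\ldots,u_n)$ on the smooth locus by the function $\varphi$ for which $\partial_{u_1}\wedge\cdots\wedge\partial_{u_n}$ has squared norm $e^{-\varphi}$. It is K\"ahler--Einstein if its local weights on all of $X$ are bounded and plurisubharmonic, and
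\begin{equation}\label{KE}
(\ddb\varphi)^n=Ce^{-\varphi}|du|^2
\end{equation}
for a constant $C>0$. Here $du=du_1\wedge\cdots\wedge du_n$, and $|\eta|^2$ denotes the volume form attached to a holomorphic top form $\eta$. Such a metric is smooth on the smooth locus of $X$. Neither side of \eqref{KE} gives mass to a proper subvariety, so it is enough to check the equation on a dense Zariski open set.

\begin{proposition}\label{join}
Let $X$ be a $\Q$-factorial Fano variety of Picard number one with a K\"ahler--Einstein metric. For infinitely many $s$, the variety $X\times\PP^s$ is birational to a $\Q$-factorial Fano variety $X'$ of Picard number one which has Gorenstein canonical singularities and a K\"ahler--Einstein metric.
\end{proposition}

\begin{proof}
Let $n=\dim X$, let $M=\bigoplus_{e\geq0}H^0(X,\OO_X(-eK_X))$, and let $Z=\Spec M$. The ring $M$ is the Cox ring of Theorem \ref{cox} if $K_X$ generates the class group modulo torsion, but we do not assume this. In any case $M$ is a finitely generated normal domain, since $-K_X$ is ample. The complement $Z^\circ$ of the zero section in the canonical bundle of the smooth locus of $X$ is an open subset of $Z$, and $Z\setminus Z^\circ$ has codimension at least $2$. Hence $\Cl(Z)=\Cl(X)/\Z K_X$ is finite. If $\ell K_X$ is Cartier then $Z\to Z/\mu_\ell$ is \'etale in codimension one and $Z/\mu_\ell$ is a klt cone, so $Z$ is klt.

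Given local coordinates $u$ on $X$, the polyvector field $\tau=\partial_{u_1}\wedge\cdots\wedge\partial_{u_n}$ is a fiber coordinate on $Z^\circ$. The form $\Omega=d\tau\wedge du$ does not depend on the coordinates, and vanishes nowhere on $Z^\circ$.

Let $s\geq2$. Grade $M[z_1,\ldots,z_s]$ by giving $H^0(X,\OO_X(-eK_X))$ degree $(n+1)e$ and each $z_i$ degree one. Set
\[
X'=\Proj M[z_1,\ldots,z_s],\qquad n'=\dim X'=n+s.
\]
The action of $\Gm$ is free where $z\neq0$. By Lemma \ref{graded}, $X'$ is a $\Q$-factorial Fano variety of Picard number one. Its open subset $z_1\neq0$ is $Z\times\A^{s-1}$, so it is birational to $X\times\PP^s$. The form $\Omega'=\Omega\wedge dz_1\wedge\cdots\wedge dz_s$ has degree $n'+1$, and so it identifies $\OO_{X'}(-K_{X'})$ with $\OO_{X'}(n'+1)$. Choose $s$ so that $n'+1=n+1+s$ is divisible by the degrees of a set of homogeneous generators of $M$. There are infinitely many such $s$. For these $K_{X'}$ is Cartier, and since $X'$ is klt it is Gorenstein and canonical.

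It remains to construct the metric. If $\psi$ is a smooth function of $q$ complex variables $u$, and $t\neq0$ is a further variable, then
\[
\bigl(\ddb(|t|^2e^\psi)\bigr)^{q+1}=(q+1)\,|t|^{2q}e^{(q+1)\psi}\;i\,dt\wedge d\bar t\wedge(\ddb\psi)^q.
\]
Consequently $(q+1)\psi$ solves the K\"ahler--Einstein equation in dimension $q$ if and only if
\begin{equation}\label{flat}
\bigl(\ddb(|t|^2e^\psi)\bigr)^{q+1}=C\,|t^q\,dt\wedge du|^2\quad\text{for a constant } C>0.
\end{equation}

Let $\varphi$ be the K\"ahler--Einstein metric of $X$. The function $F=(|\tau|^2e^\varphi)^{1/(n+1)}$ on $Z^\circ$ does not depend on the coordinates. Applying \eqref{flat} with $q=n$ and with $t$ a local $(n+1)$st root of $\tau$, we find that $(\ddb F)^{n+1}$ is a positive constant multiple of $|\Omega|^2$. Put
\[
F'=F+|z_1|^2+\cdots+|z_s|^2.
\]
Then $(\ddb F')^{n'+1}$ is a positive constant multiple of $|\Omega'|^2$ on $Z^\circ\times\C^s$. By our choice of grading, $F'(\lambda\cdot p)=|\lambda|^2F'(p)$ for $\lambda\in\C^*$.

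The weights of $\varphi$ are bounded and plurisubharmonic, so $\log F$ extends to a plurisubharmonic function on $Z$ which is locally bounded away from the vertex. It follows that $\log F'$ is plurisubharmonic on $Z\times\C^s$ and locally bounded away from the vertex. Hence $(n'+1)\log F'$ defines a metric on $\OO_{X'}(n'+1)=\OO_{X'}(-K_{X'})$ with bounded plurisubharmonic weights.

On the part of $Z^\circ\times\C^s$ where $t=z_1$ is nonzero, we can write $F'=|t|^2e^\psi$ with $\psi$ a function on $X'$. Since $\Omega'$ has degree $n'+1$, we can also write $\Omega'=t^{n'}dt\wedge du$ for suitable local coordinates $u$ on $X'$. In these coordinates the metric is given by $(n'+1)\psi$. By \eqref{flat} with $q=n'$, it is K\"ahler--Einstein.
\end{proof}

\begin{example}
For $X=\PP^n$ we have $Z=\A^{n+1}/\mu_{n+1}$. The variety $X'$ is the quotient of $\PP^{n+s}$ by $\mu_{n+1}$ acting on the first $n+1$ coordinates, and the metric is induced by the Fubini--Study metric. The divisibility condition in the proof says that $n+1$ divides $s$.
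\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
If $V$ is a point we replace it by $\PP^1$. By Proposition \ref{rankone} we may then assume that $V$ is a $\Q$-factorial Fano variety of Picard number one, since these replacements only shift $k$ by a constant. Fix $m_0\geq2$ such that $-m_0K_V$ is Cartier and its section ring is generated in degree one. Every positive multiple of $m_0$ has the same property.

Let $k\geq 2m_0$, put $N=k+1$, and let $m$ be the largest multiple of $m_0$ with $m\leq N$. Then $N+1-m\leq m_0$ and $m\geq k/2$. By Propositions \ref{divisors}, \ref{picard}, and \ref{crepant}, the variety $X$ of section \ref{model} is a $\Q$-factorial Fano variety of Picard number one which is birational to $V\times\PP^k$. By Theorem \ref{bound},
\[
\alpha(X)\geq\frac{a}{24m_0}\,k.
\]
For large $k$ this exceeds $1$, and Tian's criterion shows that $X$ is K-stable and has a K\"ahler--Einstein metric. This proves the first statement.

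For the second statement, apply Proposition \ref{join} to one such $X$. The resulting varieties $X'$ are K\"ahler--Einstein, and are therefore K-polystable by \cite{Ber16}.
\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[ALL24]{ALL}
V.~Apostolov, A.~Lahdili, and E.~Legendre, \emph{From K\"ahler Ricci solitons to Calabi--Yau K\"ahler cones}, preprint, 2024.

\bibitem[BBEGZ19]{BBEGZ}
R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 27--89.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Ber13]{Ber13}
R.~Berman, \emph{A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics}, Adv. Math. \textbf{248} (2013), 1254--1297.

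\bibitem[Ber16]{Ber16}
R.~Berman, \emph{K-polystability of $\Q$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. \textbf{203} (2016), 973--1025.

\bibitem[BG08]{BG}
C.~Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[BGK05]{BGK}
C.~Boyer, K.~Galicki, and J.~Koll\'ar, \emph{Einstein metrics on spheres}, Ann. of Math. \textbf{162} (2005), 557--580.

\bibitem[BJ20]{BJ}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[Bro11]{Bro}
M.~Brown, \emph{Singularities of Cox rings of Fano varieties}, arXiv:1109.6368.

\bibitem[ETW22]{ETW}
L.~Esser, B.~Totaro, and C.~Wang, \emph{Calabi--Yau varieties of large index}, preprint, 2022.

\bibitem[Fuj17]{Fuj}
K.~Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number 1}, Proc. Edinb. Math. Soc. \textbf{60} (2017), 881--891.

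\bibitem[GOST15]{GOST}
Y.~Gongyo, S.~Okawa, A.~Sannai, and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem[Kaw07]{Kaw}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KO12]{KO}
Y.~Kawamata and S.~Okawa, \emph{Mori dream spaces of Calabi--Yau type and the log canonicity of the Cox rings}, arXiv:1202.2696.

\bibitem[Kol08]{Kol08}
J.~Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[LS14]{LS}
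C.~Li and S.~Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem[LTW22]{LTW}
C.~Li, G.~Tian, and F.~Wang, \emph{The uniform version of Yau--Tian--Donaldson conjecture for singular Fano varieties}, Peking Math. J. \textbf{5} (2022), 383--426.

\bibitem[LXZ22]{LXZ}
Y.~Liu, C.~Xu, and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[OO13]{OO}
Y.~Odaka and T.~Okada, \emph{Birational superrigidity and slope stability of Fano manifolds}, Math. Z. \textbf{275} (2013), 1109--1119.

\bibitem[OS12]{OS}
Y.~Odaka and Y.~Sano, \emph{Alpha invariant and K-stability of $\Q$-Fano varieties}, Adv. Math. \textbf{229} (2012), 2818--2834.

\bibitem[SZ19]{SZ}
C.~Stibitz and Z.~Zhuang, \emph{K-stability of birationally superrigid Fano varieties}, Compos. Math. \textbf{155} (2019), 1845--1852.

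\bibitem[Tot24]{Tot}
B.~Totaro, \emph{Klt varieties with conjecturally minimal volume}, Int. Math. Res. Not. (2024).

\bibitem[Zhu20]{Zhu}
Z.~Zhuang, \emph{Product theorem for K-stability}, Adv. Math. \textbf{371} (2020), 107250.

\end{thebibliography}
\end{document}
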